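\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\def\R{{\mathbb R}}
\newcommand{\ud}{{\rm d}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cO}{\mathcal O}
\newcommand{\g}{\mathsf g}
\renewcommand{\div}{\operatorname{div}}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Hess}{Hess}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{Assumption}{Assumption}[section]
\numberwithin{equation}{section}

\title{Observability of the wave equation with measurable coefficients:\\ the optimal time under a multiplier condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
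We study the observability of $\partial_{tt}-\div(A\nabla\cdot)$ when $A$ is measurable, $\alpha^{-1}\leq A\leq\alpha$, and $x\cdot\nabla A\leq\beta A$ in the sense of distributions, with $0\leq\beta<2$. Ervedoza, Imba, Mercado and Osses proved boundary observability in $\mathscr C^2$ domains, for $A$ Lipschitz near the origin and near the observed boundary. We remove both regularity conditions on $A$, allow Lipschitz domains, and determine the optimal observation time in this class for $d\geq2$. It is strictly smaller than the usual multiplier time as soon as $\beta>0$. We also find the optimal time for scalar coefficients. Finally, we show that for $d\geq3$ a bounded potential can destroy observability, so that the multiplier condition does not imply a Carleman estimate.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{Main results}

Let $\Omega\subset\R^d$ be a bounded Lipschitz domain with outer normal $\nu$, and let $R=\sup_{x\in\Omega}|x|$. We are interested in the observability of
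\begin{equation}\label{Wave}
\left\{\begin{array}{ll}
\partial_{tt}y-\div(A\nabla y)=0&\text{in }\R\times\Omega,\\
y=0&\text{on }\R\times\partial\Omega,\\
(y,\partial_ty)|_{t=0}=(y_0,y_1)\in H^1_0(\Omega)\times L^2(\Omega),
\end{array}\right.
\end{equation}
where $A$ is a measurable symmetric matrix such that, for some $\alpha\geq1$,
\begin{equation}\label{Ell}
\alpha^{-1}I_{d\times d}\leq A(x)\leq\alpha I_{d\times d}\quad\text{almost everywhere.}
\end{equation}
Solutions are taken real valued. With the notation $|\xi|_A^2=A\xi\cdot\xi$, their conserved energy is
$$E(y)=\int_\Omega\left(|\nabla y|_A^2+|\partial_ty|^2\right)\ud x.$$
The observation takes place on, or near, the set
$$\Gamma_0=\{x\in\partial\Omega:\ \nu(x)\text{ exists and }x\cdot\nu(x)>0\}.$$
A neighborhood of $\Gamma_0$ always means an open set containing $\overline{\Gamma_0}$.

For smooth coefficients, observability is governed by the geometric control condition of Bardos, Lebeau and Rauch \cite{BLR}. This theory extends to $\mathscr C^1$ coefficients \cite{BDLR}, whereas observability may fail for H\"older coefficients even in one dimension \cite{CZ}. Rough coefficients therefore need some structure. The multiplier method of Ho, Lions and Komornik \cite{Ho,Lions,Kom} suggests the following one.

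\begin{Assumption}\label{Ass}
The matrix $A$ extends to an open set $\Omega_0\supset\overline\Omega$, where it is symmetric, satisfies \eqref{Ell}, and, for some $\beta\in[0,2)$,
\begin{equation}\label{Mult}
(x\cdot\nabla A-\beta A)\xi\cdot\xi\leq0\quad\text{in }\mathscr D'(\Omega_0),\ \text{for all }\xi\in\R^d.
\end{equation}
\end{Assumption}

Conditions of this kind were used by Dehman and Ervedoza \cite{DE} for continuous densities, and by Graham, Pembery and Spence \cite{GPS} for the Helmholtz equation. The closest result to ours, and to our knowledge the best one so far, is due to Ervedoza, Imba, Mercado and Osses \cite[Theorem 1.2]{EIMO}. It gives observability from $\Gamma_0$ under Assumption \ref{Ass} and four further conditions:
\begin{itemize}
\item[(a)] $\Omega$ is of class $\mathscr C^2$;
\item[(b)] $A$ is Lipschitz near $0$, or $0\notin\overline{\Omega_0}$;
\item[(c)] $A$ is Lipschitz in a neighborhood of $\Gamma_0$;
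\item[(d)] $T>4\sqrt\alpha R/(2-\beta)$.
\end{itemize}
We drop (a), (b) and (c), and we replace (d) by the optimal condition. Set
\begin{equation}\label{Times}
T_*=\frac{2R}{(2-\beta)\sqrt\alpha}\left(\alpha-1+\sqrt{(\alpha+1)^2-2\alpha\beta}\right),
\qquad
T_*^{\rm sc}=2R\sqrt{\frac{2\alpha}{2-\beta}} .
\end{equation}
We write $\partial_Ay$ for the conormal derivative $A\nabla y\cdot\nu$, in the weak sense of Definition \ref{Def}.

\begin{theorem}\label{Thm-Bd}
Let $\Omega$ be a bounded Lipschitz domain, $\alpha\geq1$, $\beta\in[0,2)$ and $T>T_*$. There exists $C=C(\Omega,\alpha,\beta,T)$ with the following property. If $A$ satisfies Assumption \ref{Ass}, and $\Gamma$ is a neighborhood of $\Gamma_0$ in $\partial\Omega$, then every solution of \eqref{Wave} with $\partial_Ay\in L^2((0,T)\times\Gamma)$ satisfies
\begin{equation}\label{Obs-Bd}
E(y)\leq C\int_0^T\!\!\int_{\Gamma_0}|\partial_Ay|^2\,(x\cdot\nu)\,\ud\sigma\,\ud t.
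\end{equation}
For scalar coefficients $A=a(x)I_{d\times d}$, the same holds for all $T>T_*^{\rm sc}$.
\end{theorem}

The condition $\partial_Ay\in L^2$ says that the observation is finite; we claim no hidden regularity for measurable $A$. Under (a) and (c) it holds for all solutions when $\Gamma$ is small enough (see \cite[Section 2]{EIMO}), and $\partial_Ay=(A\nu\cdot\nu)\partial_\nu y$. Thus Theorem \ref{Thm-Bd} contains \cite[Theorem 1.2]{EIMO}.

The time in (d) is what one gets by deleting the term $-2\alpha\beta$ in \eqref{Times}. Hence $T_*$ is strictly smaller when $\beta>0$. For scalar coefficients, the time in (d) is multiplied by $\sqrt{1-\beta/2}$, so that even the rate of blow-up as $\beta\to2$ changes.

The theorem is also new for $\beta=0$. It applies for instance to every measurable $A$ which is homogeneous of degree $0$ and satisfies \eqref{Ell}. One may take a square centered at $0$ whose four quadrants carry arbitrary positive constants, although (a), (b) and (c) then all fail.

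For a distributed observation no trace is involved, and we improve \cite[Theorem 1.3]{EIMO} as follows.

\begin{theorem}\label{Thm-Dis}
Let $\Omega$, $A$ and $T$ be as in either case of Theorem \ref{Thm-Bd}, and let $\omega$ be a neighborhood of $\Gamma_0$ in $\R^d$. There exists $C=C(\Omega,\omega,\alpha,\beta,T)$ such that every solution of \eqref{Wave} satisfies
\begin{equation}\label{Obs-Dis}
E(y)\leq C\int_0^T\!\!\int_{\omega\cap\Omega}|\partial_ty|^2\,\ud x\,\ud t.
\end{equation}
\end{theorem}

Neither of the times \eqref{Times} can be lowered, even for smooth coefficients in a ball.

\begin{theorem}\label{Thm-Sharp}
Let $d\geq2$, $\alpha>1$, $\beta\in[0,2)$ and $\Omega=B(0,R)$. For every $T<T_*$ there exists a $\mathscr C^\infty$ matrix $A$ satisfying Assumption \ref{Ass} for which \eqref{Obs-Bd} holds with no constant $C$. The estimate \eqref{Obs-Dis} also fails if $\omega$ is a thin enough neighborhood of $\partial\Omega$. If $T<T_*^{\rm sc}$, then $A$ can be taken scalar.
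\end{theorem}

Unlike \cite{EIMO}, we do not regularize $A$. We replace the multiplier $x\cdot\nabla y$ by a difference quotient along dilations. This idea was used by Ros-Oton and Serra \cite{RS} for Pohozaev inequalities in star-shaped domains, and by Savar\'e \cite{Sav}, with translations, for elliptic regularity. In our setting the dilated function spills out of $\Omega$, and the energy it carries outside controls the boundary term. The optimal time then comes from a multiplier $f(t,|x|)\,x\cdot\nabla y$ with an explicit weight $f$, chosen to fit the slowest rays.

\subsection{Additional comments}

\paragraph{Carleman estimates and unique continuation.}
Two questions are raised in \cite[Section 1.2]{EIMO}. Does the weak multiplier condition imply a Carleman estimate? Does $x\cdot\nabla A\geq0$ imply unique continuation from a neighborhood of $0$ for $\div(A\nabla\cdot)$? For $d\geq3$ both answers are negative.

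\begin{theorem}\label{Thm-Cex}
Let $d\geq3$. In both items, $A$ is symmetric, uniformly elliptic, and H\"older continuous of every order less than $1$.
\begin{itemize}
\item[(i)] Let $\Omega=B(0,4)$. There exist $A$ satisfying (b), (c) and Assumption \ref{Ass} with $\beta=0$, and real functions $q\in\mathscr C^0_c(\Omega)$ and $u\in\mathscr C^1_c(\Omega)\setminus\{0\}$, such that $\div(A\nabla u)=qu$.
\item[(ii)] For some $r>1$, there exist $A$ with $x\cdot\nabla A\geq0$ in $\mathscr D'(B(0,r))$, and a nonzero $\mathscr C^1$ weak solution of $\div(A\nabla u)=0$ in $B(0,r)$ which vanishes in $B(0,1)$.
\end{itemize}
\end{theorem}

In (i), $u$ is a stationary solution of $\partial_{tt}y-\div(A\nabla y)+qy=0$ which vanishes near the whole boundary. So Theorems \ref{Thm-Bd} and \ref{Thm-Dis} do not extend to bounded potentials, in any time. The consequence for Carleman estimates is Corollary \ref{Cor-Carleman}. Without the monotonicity constraint, such examples go back to Pli\'s, Miller, Mandache and Filonov \cite{Plis,Mil,Man,Fil}.

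\paragraph{Remaining questions.}
The times \eqref{Times} are optimal for the classes considered, but a given pair $(\Omega,A)$ may be observable earlier. We do not treat the endpoint $T=T_*$, nor the plate equation of \cite{EIMO}. Theorem \ref{Thm-Cex} says nothing on Carleman estimates for scalar coefficients or for $d=2$.

\bigskip
\noindent{\bf Outline.} Section \ref{Sec-Rellich} establishes a Rellich inequality for measurable coefficients. Theorems \ref{Thm-Bd}--\ref{Thm-Sharp} are proved in Section \ref{Sec-Mult}, and Theorem \ref{Thm-Cex} in Section \ref{Sec-Cex}. Throughout,
$$X=x\cdot\nabla,\qquad\kappa=1-\beta/2\in(0,1].$$

\section{The dilation argument}\label{Sec-Rellich}

This section provides a substitute for the Rellich identity. Let $\cA=-\div(A\nabla\cdot)$ be the self-adjoint operator with domain $D(\cA)=\{u\in H^1_0(\Omega):\div(A\nabla u)\in L^2(\Omega)\}$.

\begin{definition}\label{Def}
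Let $\Gamma$ be open in $\partial\Omega$. For $u\in D(\cA)$ and $g\in L^2(\Gamma)$, we write $\partial_Au=g$ on $\Gamma$ if
\begin{equation}\label{Green}
\int_\Omega(A\nabla u\cdot\nabla v-v\,\cA u)\,\ud x=\int_\Gamma gv\,\ud\sigma
\end{equation}
for all $v\in H^1(\Omega)$ whose trace has compact support in $\Gamma$. For a solution $y$ of \eqref{Wave}, an open interval $I$ and $g\in L^2(I\times\Gamma)$, we write $\partial_Ay=g$ if $\partial_A\int\varphi y\,\ud t=\int\varphi g\,\ud t$ on $\Gamma$ for all $\varphi\in\mathscr C_c^\infty(I)$.
\end{definition}

The second part makes sense since $\cA\int\varphi y\,\ud t=-\int\varphi''y\,\ud t\in L^2(\Omega)$.

\begin{theorem}\label{Thm-Rellich}
Let $A$ satisfy Assumption \ref{Ass}, let $u\in D(\cA)$, and let $f\geq0$ be Lipschitz near $\overline\Omega$. Set
$$
\mathcal R_f(u)=\int_\Omega\Big((A\nabla u\cdot\nabla f-f\cA u)\,Xu-\frac12\big(Xf+(d-2\kappa)f\big)|\nabla u|_A^2\Big)\ud x.
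$$
\begin{itemize}
\item[(i)] If $f$ vanishes in a neighborhood of $\Gamma_0$, then $\mathcal R_f(u)\leq0$.
\item[(ii)] If $\partial_Au=g\in L^2(\Gamma)$ on a neighborhood $\Gamma$ of $\Gamma_0$, then
$$\mathcal R_f(u)\leq C(\Omega,\alpha)\int_{\Gamma_0}fg^2\,(x\cdot\nu)\,\ud\sigma.$$
\end{itemize}
\end{theorem}

\begin{proof}
Extend $u$ by zero, and set $u_\lambda(x)=u(x/\lambda)$ for $\lambda>1$ close to $1$. Then $(u-u_\lambda)/(\lambda-1)\to Xu$ in $L^2(\R^d)$ as $\lambda\to1$.
\medskip

{\it The energy of $u_\lambda$.} By \eqref{Mult}, $\partial_\lambda(\lambda^{-\beta}A(\lambda\,\cdot))\leq0$ in $\mathscr D'(\Omega)$ for $\lambda$ near $1$. Hence $A(\lambda x)\leq\lambda^\beta A(x)$ a.e. in $\Omega$. A change of variables gives
\begin{equation}\label{Dilated}
\int_\Omega f|\nabla u_\lambda|_A^2+\frac1\alpha\int_{\R^d\setminus\Omega}f|\nabla u_\lambda|^2
\leq\int_{\lambda\Omega}f|\nabla u_\lambda|_A^2
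\leq\lambda^{d-2\kappa}\int_\Omega f(\lambda x)|\nabla u|_A^2 .
\end{equation}

{\it The trace of $u_\lambda$.} Cover $\partial\Omega$ by compact pieces $S_1,\dots,S_N$, near each of which, after a rotation, $\Omega=\{x_d<h(x')\}$ with $h$ Lipschitz. Near this piece $\lambda\Omega=\{x_d<h_\lambda(x')\}$, where $h_\lambda=\lambda h(\cdot/\lambda)$. Almost everywhere,
$$\partial_\lambda h_\lambda=(h-x'\cdot\nabla h)(\cdot/\lambda),\qquad h-x'\cdot\nabla h=(x\cdot\nu)\sqrt{1+|\nabla h|^2}.$$
Thus $\ell_\lambda=(h_\lambda-h)_+$ vanishes at distance more than $C(\lambda-1)$ from $\Gamma_0$, and
\begin{equation}\label{Thick}
\frac{\ell_\lambda}{\lambda-1}\longrightarrow(x\cdot\nu)_+\sqrt{1+|\nabla h|^2}\quad\text{boundedly and a.e.}
\end{equation}
Since $u_\lambda$ vanishes above the graph of $h_\lambda$, for a.e. $x'$ we have
\begin{equation}\label{Trace}
|u_\lambda(x',h(x'))|^2\leq\ell_\lambda(x')\int_{h(x')}^{h(x')+\ell_\lambda(x')}|\nabla u_\lambda|^2\,\ud x_d .
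\end{equation}
In particular, for $\lambda$ close to $1$, the trace of $fu_\lambda$ vanishes in case (i) and has compact support in $\Gamma$ in case (ii).
\medskip

{\it Conclusion.} Take $v=f(u-u_\lambda)$ in \eqref{Green}; in case (i), $v\in H_0^1(\Omega)$ and there is no boundary term. Using $2A\nabla u\cdot\nabla(u-u_\lambda)\geq|\nabla u|_A^2-|\nabla u_\lambda|_A^2$ and \eqref{Dilated}, we obtain
\begin{multline}\label{Finite}
\int_\Omega(A\nabla u\cdot\nabla f-f\cA u)(u-u_\lambda)+\frac12\int_\Omega\big(f(x)-\lambda^{d-2\kappa}f(\lambda x)\big)|\nabla u|_A^2\\
\leq-\int_\Gamma fgu_\lambda\,\ud\sigma-\frac1{2\alpha}\int_{\R^d\setminus\Omega}f|\nabla u_\lambda|^2 .
\end{multline}
After division by $\lambda-1$, the left-hand side tends to $\mathcal R_f(u)$. This proves (i).

For (ii) we may assume $\inf f>0$, by considering $f+\varepsilon$ and letting $\varepsilon\to0$. For $\lambda$ close to $1$, $f$ then varies by a factor at most $2$ on each segment in \eqref{Trace}. These segments lie outside $\Omega$, so Young's inequality gives
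$$
\int_{S_j\cap\Gamma}f|gu_\lambda|\,\ud\sigma\leq\frac1{2\alpha N}\int_{\R^d\setminus\Omega}f|\nabla u_\lambda|^2+C(\Omega,\alpha)\int_{S_j\cap\Gamma}fg^2\ell_\lambda\,\ud\sigma .
$$
We sum over $j$, insert the result in \eqref{Finite}, divide by $\lambda-1$, and use \eqref{Thick}.
\end{proof}

\section{Time dependent multipliers}\label{Sec-Mult}

To treat matrices and scalars together, we use that for all $\xi\in\R^d$ and all unit vectors $e$,
\begin{equation}\label{Algebra}
(e\cdot\xi)(e\cdot A\xi)\geq\theta(e\cdot\xi)^2-\delta\,|e\cdot\xi|\,|\xi|_A ,
\end{equation}
where
$$(\theta,\delta)=(1,\alpha^{1/2}-\alpha^{-1/2})\ \text{ in general},\qquad(\theta,\delta)=(\alpha^{-1},0)\ \text{ for scalar }A.$$
The scalar case is clear. In general, $|a-1|\leq\delta\sqrt a$ for $a\in[\alpha^{-1},\alpha]$, so that $|A\xi-\xi|\leq\delta|\xi|_A$, which gives \eqref{Algebra}. Define $c>0$, $n\geq1$ and $k$ by
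\begin{equation}\label{cnk}
c(c+\delta)=\theta\kappa,\qquad n=1+\frac\delta c,\qquad k=(n+1)c=2c+\delta .
\end{equation}
Then $2R/c$ equals $T_*$ in the general case and $T_*^{\rm sc}$ in the scalar case. Moreover,
\begin{equation}\label{Key}
(\delta+k)^2=4(c+\delta)^2=4n\theta\kappa .
\end{equation}
By time translation, we work on $I=(-T/2,T/2)$.

\subsection{Preliminary result: the choice of the weight}

\begin{proposition}\label{Prop-Weight}
Let $T>2R/c$. There exist a nonnegative $f\in\mathscr C^\infty(\R^2)$ and $m\in\mathscr C_c^\infty(I)$ with $\int m\,\ud t>0$ such that, for $r\in[0,R]$, $f(\cdot,r)$ is supported in a fixed compact subset of $I$, and
\begin{equation}\label{Weight}
|\partial_tf|\leq k\,\partial_rf,\qquad f-nr\,\partial_rf\geq m(t).
\end{equation}
\end{proposition}

\begin{proof}
Choose $R_1>R$ and $t_1$ with $R_1/c<t_1<T/2$. Set $b=(kt_1-R_1)^n$, $z=(k|t|-r)_+$ and
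$$F(t,r)=(b-z^n)_+,\qquad m_0(t)=\big(b-(n+1)(nc|t|)^n\big)\mathbf 1_{|t|<t_1}.$$
The function $F$ is Lipschitz, $|\partial_tF|=k\,\partial_rF$ a.e., and $F=0$ when $|t|\geq t_1$ and $r\leq R_1$. Since $kt_1-R_1>nct_1$,
$$\int m_0\,\ud t=2t_1\big(b-(nct_1)^n\big)>0 .$$

We claim that $F-nr\,\partial_rF\geq m_0$ a.e. for $0<r<R_1$. This is clear if $|t|>t_1$ or $r>k|t|$. If $|t|<t_1$ and $z>0$, then $r=k|t|-z$, and Young's inequality gives
$$
z^n+n^2rz^{n-1}=(n+1)\big(n\,(nc|t|)\,z^{n-1}-(n-1)z^n\big)\leq(n+1)(nc|t|)^n .
$$
Where $z^n<b$, this is exactly the claim. Where $z^n>b$, $F$ vanishes and $m_0\leq b-z^n<0$.

Finally, let $\eta$ be a smooth probability density supported in $(0,\varepsilon)^2$, with $\varepsilon$ small. Let $f(t,r)$ and $m(t)$ be the averages of $F(t+t',r+r')$ and $m_0(t+t')$ against $\eta(t',r')$. Since $r'\partial_rF\geq0$, the inequalities \eqref{Weight} follow by averaging.
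\end{proof}

\subsection{Observability up to a compact term}

We prove Theorems \ref{Thm-Bd} and \ref{Thm-Dis} simultaneously. In the boundary case, let
$$\cO_I(y)=\int_I\int_{\Gamma_0}|\partial_Ay|^2(x\cdot\nu)\,\ud\sigma\,\ud t,\qquad \mathcal B(u)=\int_{\Gamma_0}|\partial_Au|^2(x\cdot\nu)\,\ud\sigma ,$$
with the value $+\infty$ unless the conormal derivative is square integrable on some neighborhood of $\Gamma_0$. In the distributed case, let $\cO_I(y)=\|\partial_ty\|^2_{L^2(I\times(\omega\cap\Omega))}$ and $\mathcal B(u)=\|u\|^2_{L^2(\omega\cap\Omega)}$. In that case we also fix $\chi\geq0$ vanishing in a neighborhood of $\Gamma_0$, with $1-\chi\in\mathscr C_c^\infty(\omega)$.

Constants below depend on $A$ only through $\alpha$ and $\beta$.

\begin{proposition}\label{Prop-Weak}
If $T>2R/c$, then every solution of \eqref{Wave} satisfies
\begin{equation}\label{Weak}
E(y)\leq C\cO_I(y)+C\|y\|^2_{L^2(I\times\Omega)} .
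\end{equation}
Moreover, for all $\tau>0$ and $u\in D(\cA)$,
\begin{equation}\label{Hautus}
\|u\|^2_{L^2(\Omega)}\leq C_\tau\big(\|(\cA-\tau^2)u\|^2_{L^2(\Omega)}+\mathcal B(u)\big).
\end{equation}
\end{proposition}

\begin{proof}
{\it Proof of \eqref{Weak}.} The argument only uses a compact subinterval of $I$. By mollification in time, we may thus assume $y\in\mathscr C^\infty(\R;D(\cA))$.

Let $\mu(t,x)$ be Lipschitz and vanish near the endpoints of $I$. Testing \eqref{Wave} with $\mu y$ gives
\begin{equation}\label{Equi}
\Big|\iint_{I\times\Omega}\mu\big(|\partial_ty|^2-|\nabla y|_A^2\big)\Big|\leq C_\mu E(y)^{1/2}\|y\|_{L^2(I\times\Omega)} .
\end{equation}
If $f\geq0$ is a function of the same kind, then, since $\partial_ty(t)\in H^1_0(\Omega)$,
$$-\iint f\,\cA y\,Xy=\iint f\,\partial_{tt}y\,Xy=-\iint\partial_tf\,\partial_ty\,Xy+\frac12\iint\div(fx)|\partial_ty|^2 .$$
Therefore $\int_I\mathcal R_{f(t)}(y(t))\,\ud t=\iint Q_f$, where
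$$
Q_f=(A\nabla y\cdot\nabla f-\partial_tf\,\partial_ty)\,Xy+\frac12\div(fx)\big(|\partial_ty|^2-|\nabla y|_A^2\big)+\kappa f|\nabla y|_A^2 .
$$

Take $f=f(t,|x|)$ from Proposition \ref{Prop-Weight}, and write $r=|x|$, so that $Xy=r\,\partial_ry$. By \eqref{Algebra} and \eqref{Weight}, the first term of $Q_f$ is at least
\begin{align*}
r\,\partial_rf\Big(\theta|\partial_ry|^2-\big(\delta|\nabla y|_A+k|\partial_ty|\big)|\partial_ry|\Big)
&\geq-\frac{r\,\partial_rf}{4\theta}\big(\delta|\nabla y|_A+k|\partial_ty|\big)^2\\
&\geq-\frac{r\,\partial_rf}{4\theta}(\delta+k)\big(\delta|\nabla y|_A^2+k|\partial_ty|^2\big).
\end{align*}
In view of \eqref{Key}, it follows that
$$
Q_f\geq\frac\kappa2\,(f-nr\,\partial_rf)\big(|\partial_ty|^2+|\nabla y|_A^2\big)+\mu\big(|\partial_ty|^2-|\nabla y|_A^2\big).
$$
Here $\mu$ is a linear combination of $f$ and $r\,\partial_rf$ with constant coefficients, hence Lipschitz in $(t,x)$. From \eqref{Weight}, \eqref{Equi} and the conservation of energy,
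\begin{equation}\label{Lower}
\frac\kappa2\Big(\int m\,\ud t\Big)E(y)\leq\iint Q_f+CE(y)^{1/2}\|y\|_{L^2(I\times\Omega)} .
\end{equation}
In the boundary case, Theorem \ref{Thm-Rellich}(ii) gives $\iint Q_f\leq C\cO_I(y)$, and \eqref{Weak} follows.

In the distributed case, Theorem \ref{Thm-Rellich}(i) gives $\iint Q_{\chi f}\leq0$. There is a nonnegative $\mu_1\in\mathscr C_c^\infty(I\times\omega)$, independent of $A$ and $y$, such that $|Q_f-Q_{\chi f}|\leq\mu_1(|\partial_ty|^2+|\nabla y|_A^2)$. Applying \eqref{Equi} to $\mu_1$, we get
$$\iint Q_f\leq C\cO_I(y)+CE(y)^{1/2}\|y\|_{L^2(I\times\Omega)},$$
and \eqref{Weak} follows again from \eqref{Lower}.
\medskip

{\it Proof of \eqref{Hautus}.} Let $F=(\cA-\tau^2)u$. Since $\int_\Omega u\,(Xu+\frac d2u)=0$,
$$\mathcal R_1(u)=\kappa\int_\Omega|\nabla u|_A^2-\int_\Omega F\,\Big(Xu+\frac d2u\Big).$$
By Poincar\'e's inequality it suffices to show that $\mathcal R_1(u)\leq C_\tau(\|F\|_{L^2}^2+\mathcal B(u))$. In the boundary case this is Theorem \ref{Thm-Rellich}(ii). In the distributed case,
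$$\mathcal R_1(u)\leq\mathcal R_1(u)-\mathcal R_\chi(u)\leq C\int_{\Omega\cap\Supp(1-\chi)}\big(|\cA u|^2+|\nabla u|^2\big),$$
and Caccioppoli's inequality concludes.
\end{proof}

\subsection{Proof of Theorems \ref{Thm-Bd} and \ref{Thm-Dis}: removing the compact term}

We adapt the compactness-uniqueness argument of \cite{BLR}. As the observation need not be continuous on the energy space, we pass to the limit in spectral measures rather than in solutions. This also makes the constant uniform in $A$.

\begin{proof}[Proof of Theorems \ref{Thm-Bd} and \ref{Thm-Dis}]
Let $T>2R/c$. If the result is false, there are coefficients $A_j$ in the class considered and corresponding solutions $y_j$ with $E(y_j)=1$ and $\cO_I(y_j)\to0$. The spectral theorem provides probability measures $\pi_j$ such that
$$E\big(p(\cA_j^{1/2})y_j\big)=\int p(\tau)^2\,\ud\pi_j(\tau)$$
for all bounded continuous real $p$. By Poincar\'e's inequality they are supported in a fixed half-line $[\tau_1,\infty)$ with $\tau_1>0$. Along a subsequence they converge, against continuous functions vanishing at infinity, to a measure $\pi$. Since $\|y_j(t)\|^2_{L^2}\leq\int\tau^{-2}\ud\pi_j$, estimate \eqref{Weak} gives $1\leq C\int\tau^{-2}\ud\pi$. Hence $\pi\neq0$.

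Fix $\varepsilon>0$ with $T-2\varepsilon>2R/c$, and let $I'=(-T/2+\varepsilon,T/2-\varepsilon)$. For a real even $\varphi\in\mathscr C_c^\infty(-\varepsilon,\varepsilon)$, the time convolution $z_j=\varphi*y_j=\widehat\varphi(\cA_j^{1/2})y_j$ is a solution, and
\begin{equation}\label{Small}
\cO_{I'}(z_j)+\mathcal B(\partial_tz_j(0))+\mathcal B(\partial_{tt}z_j(0))\leq C_\varphi\,\cO_I(y_j)\longrightarrow0 .
\end{equation}

{\it The support of $\pi$ is compact.} Apply \eqref{Weak} to $z_j$ on $I'$ and let $j\to\infty$. We get
$$\int(1-C_0\tau^{-2})\,\widehat\varphi^{\,2}\,\ud\pi\leq0,$$
with $C_0$ independent of $\varphi$. Replacing $\varphi$ by its derivative $\varphi^{(2l)}$ multiplies the integrand by $\tau^{4l}$. Letting $l\to\infty$, we see that $\widehat\varphi^{\,2}\pi$ has no mass in $\{\tau^2>C_0\}$. As $\varphi$ is arbitrary, neither has $\pi$.
\medskip

{\it The contradiction.} Let $\tau_0=\max\Supp\pi$. Apply \eqref{Hautus} at $\tau_0$ to $\partial_tz_j(0)$ and to $\partial_{tt}z_j(0)=-\cA_jz_j(0)$, and add the results. By \eqref{Small}, we get in the limit
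$$\int\widehat\varphi^{\,2}\,\ud\pi\leq C_1\int(1+\tau^2)(\tau^2-\tau_0^2)^2\,\widehat\varphi^{\,2}\,\ud\pi,$$
with $C_1$ independent of $\varphi$. Choose $\varphi$ with $\widehat\varphi(\tau_0)\neq0$, and again replace it by $\varphi^{(2l)}$. As $l\to\infty$, the measures $\tau^{4l}\widehat\varphi^{\,2}\pi$, normalized to have mass $1$, converge to the Dirac mass at $\tau_0$. This yields $1\leq0$.
\end{proof}

\subsection{Proof of Theorem \ref{Thm-Sharp}: the slowest rays}

Let us first explain the value of $c$, for $\theta=1$. For smooth $A$, rays are the projections of the trajectories of the Hamiltonian $H=\frac12A(x)\xi\cdot\xi$ on $\{H=\frac12\}$. Along them,
$$\frac{\ud}{\ud t}(x\cdot\xi)\geq\kappa,\qquad\frac{\ud}{\ud t}|x|\geq\frac{x\cdot\xi}{|x|}-\delta .$$
Both are equalities when $x\cdot\xi=\kappa t$ and $|x|=ct$. We now show that this motion can be approached along a logarithmic spiral.

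\begin{proof}[Proof of Theorem \ref{Thm-Sharp}]
{\it Reduction to a ray.} It is enough to find a smooth admissible $A$ with a ray staying in $\Omega$ for $t\in[0,T]$. Indeed, the Gaussian beam construction \cite{Ral,MZ} then gives smooth functions $Y_j$ on $[0,T]\times\Omega$, supported in a fixed compact subset of $\Omega$, with initial energy $1$ and $\partial_{tt}Y_j-\div(A\nabla Y_j)\to0$ in $L^2$. Let $y_j$ be the exact solution with the same initial data. By the energy estimate and the hidden regularity estimate for smooth coefficients \cite{LLT}, $y_j-Y_j$ tends to $0$ in energy, and its normal derivative tends to $0$ in $L^2((0,T)\times\partial\Omega)$. This contradicts \eqref{Obs-Bd}, and also \eqref{Obs-Dis} if $\omega$ does not meet the compact set.

If $\beta=0$, both times equal $2\sqrt\alpha R$, and we take $A=\alpha^{-1}I_{d\times d}$ and a diameter. From now on $\beta>0$. We start with $d=2$ and $T<T_*$.
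\medskip

{\it The coefficient.} For $z\in[0,1]$, define $p$, $v>0$ and $w$ by
$$p=z\sqrt{\beta/2},\qquad w=v+z\delta,\qquad vw+p^2=1,$$
and set
$$B=\begin{pmatrix}v^2+p^2&p(v-w)\\p(v-w)&w^2+p^2\end{pmatrix}.$$
A direct computation gives
\begin{equation}\label{B}
B\begin{pmatrix}w\\p\end{pmatrix}=\begin{pmatrix}v\\p\end{pmatrix},\qquad\det B=1,\qquad\operatorname{tr}B=2+z^2\delta^2 .
\end{equation}
Since $2+\delta^2=\alpha+\alpha^{-1}$, the eigenvalues of $B$ lie in $(\alpha^{-1},\alpha)$ for $z<1$. At $z=0$, $B$ is the identity, and at $z=1$ we have $v=c$. We can thus fix $z_1<1$ and $0<r_1<r_2<R$ such that $2(r_2-r_1)/v(z_1)>T$.

Let $(r,\vartheta)$ be polar coordinates and $s=\log r$. Choose a smooth function $z(s)\in[0,z_1]$, equal to $0$ near $-\infty$ and to $z_1$ for $r\geq r_1$, with $|z'|\leq\varepsilon$. Then $p,v,w,B$ become functions of $s$. For an even integer $N$, set
$$\Theta(s)=\int_{-\infty}^s\frac pv,\qquad\psi=-\frac2N\,v\,(p+p')\sin\big(N(\vartheta-\Theta)\big).$$
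Let $A$ have the matrix $e^\psi B$ in the orthonormal polar frame. It is the identity near $0$, it is smooth, and $A(-x)=A(x)$. In this frame $XA=e^\psi(\partial_s\psi\,B+B')$, where $B'=O(\varepsilon)$ and
$$\partial_s\psi\leq2|p(p+p')|+C_\varepsilon/N\leq z_1^2\beta+C\varepsilon+C_\varepsilon/N .$$
Taking $\varepsilon$ small and then $N$ large, we obtain \eqref{Ell} and \eqref{Mult} on $\R^2$.
\medskip

{\it The ray.} Let $(\xi_r,\xi_\vartheta)$ be the momenta conjugate to $(r,\vartheta)$. Consider the curve
$$\dot r=v,\qquad\vartheta=\Theta(\log r),\qquad\xi_r=w,\qquad\xi_\vartheta=rp .$$
On it $\psi=0$ and $H=\frac12$. By \eqref{B}, $\dot r=\partial_{\xi_r}H$ and $\dot\vartheta=p/r=\partial_{\xi_\vartheta}H$. Next,
$$\dot\xi_\vartheta=v(p+p')=-\tfrac12\partial_\vartheta\psi=-\partial_\vartheta H .$$
The last equation $\dot\xi_r=-\partial_rH$ follows because $H$ is constant and $\dot r\neq0$. So the curve is a ray. It leaves the origin along a straight line, and by symmetry it extends by $x(-t)=-x(t)$. It stays in $\{|x|\leq r_2\}$ for a time larger than $T$.
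\medskip

{\it The other cases.} If $T<T_*^{\rm sc}$, we run the construction with $\delta=0$. Then $B$ is the identity, $A=e^\psi I_{2\times2}$ with $\psi$ arbitrarily small, and $v(z_1)\to\sqrt\kappa$ as $z_1\to1$. We multiply $A$ by a constant $a_0$ slightly larger than $\alpha^{-1}$. The result is admissible for $N$ large, and the ray stays in $\Omega$ for a time at least $2(r_2-r_1)/(\sqrt{a_0}\,v(z_1))$. This can be made as close as we wish to $T_*^{\rm sc}$.

For $d\geq3$, we use the block diagonal matrix with blocks $e^\psi B$ and $e^\psi I_{(d-2)\times(d-2)}$, as a function of $(x_1,x_2)$ only, again multiplied by $a_0$ in the scalar case.
\end{proof}

\section{Failure of Carleman estimates}\label{Sec-Cex}

We now prove Theorem \ref{Thm-Cex}. The coefficient will oscillate in an angular variable, which $X$ does not see, while the metric is twisted so that the normal to the support of $u$ crosses the oscillations. In this section $d\geq3$, and the notation of Section \ref{Sec-Mult} is no longer in force.

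\subsection{The coefficient and the weight}

Let $D=\{((x_1^2+x_2^2)^{1/2}-2)^2+x_3^2+\dots+x_d^2<1\}$. On the collar $|\varrho|<1/2$ of $\partial D$ we use the coordinates
$$x_1+ix_2=\big(2+(1-\varrho)\varsigma_1\big)e^{i\vartheta},\qquad(x_3,\dots,x_d)=(1-\varrho)(\varsigma_2,\dots,\varsigma_{d-1}),\qquad\varsigma\in\mathbb S^{d-2}.$$
Thus $D$ corresponds to $\varrho>0$, and $X\vartheta=0$.

Let $B_1$ be smooth and $2\pi$-periodic, with $B_1'=1$ outside $(-\pi/6,\pi/6)+2\pi\mathbb Z$, and let $B_2=B_1(\cdot-\pi)$. Take $\eta\in\mathscr C_c^\infty(-1,1)$ with $\sum_{k\in\mathbb Z}\eta(\cdot-k)=1$. For $j=1,2$, set $b_j=0$ if $\varrho\leq0$, and
$$b_j(\varrho,\vartheta)=\varrho^{-4}\sum_{k\geq2}\eta(\varrho^{-1}-k)\,3^{-k}B_j(3^k\vartheta)\qquad\text{if }\varrho>0 .$$
The $k$-th term is $O(k^43^{-k})$, its gradient is $O(k^4)$, and its derivative along $X$ is $O(k^63^{-k})$. Hence $b_j$ is H\"older continuous of every order less than $1$, and $Xb_j\in L^\infty$.

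At each $\varrho>0$, at most two consecutive indices $k,k+1$ contribute. If $\cos(3^{k+1}\vartheta)\leq0$, then $B_1'(3^k\vartheta)=B_1'(3^{k+1}\vartheta)=1$. Otherwise the same holds for $B_2'$. Therefore
\begin{equation}\label{Osc}
\max(\partial_\vartheta b_1,\partial_\vartheta b_2)\geq\varrho^{-4}\qquad(0<\varrho<1/2).
\end{equation}

Consider the metric
$$\g=\ud\varrho^2+e^{b_1}(\ud\vartheta-\ud\varrho)^2+e^{b_2}|\ud\varsigma|^2 .$$
Let $G$ be its inverse matrix in Cartesian coordinates, glued to the identity by a smooth cut-off which is supported in the collar and equals $1$ near $\partial D$. Then $XG$ is bounded, and vanishes for $|x|\leq1/2$. For $M$ large, we thus have
\begin{equation}\label{Apm}
A_\pm:=e^{\pm M|x|}G,\qquad\pm XA_\pm\geq|x|A_\pm\quad\text{in }\mathscr D'(\R^d).
\end{equation}
Below, $A$ is either of these two matrices and $P=\div(A\nabla\cdot)$.

Choose smooth functions $\tau\geq1$ and $\phi$ on $D$ such that, near $\partial D$,
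$$\tau=e^{1/\varrho^2},\qquad\phi=\phi(\varrho),\qquad\phi'=\tau .$$
Since $-\phi\geq\varrho^3\tau/C$ for small $\varrho$, we have $\tau^Ke^\phi\to0$ at $\partial D$ for every $K$.

The vector $e_1=\nabla^\g\varrho=\partial_\varrho+\partial_\vartheta$ has unit length for $\g$, and $\Hess_\g\varrho=\frac12\mathcal L_{e_1}\g$. Hence
$$
\mathsf H:=\tau^{-1}\Hess_\g\phi=-2\varrho^{-3}\ud\varrho^2+\tfrac12(e_1b_1)\,e^{b_1}(\ud\vartheta-\ud\varrho)^2+\tfrac12(e_1b_2)\,e^{b_2}|\ud\varsigma|^2 .
$$
By \eqref{Osc}, at each point with $\varrho>0$ small there is a $\g$-unit vector $e_2$, orthogonal to $e_1$, such that
\begin{equation}\label{Bracket}
\Lambda:=\mathsf H(e_1,e_1)+\mathsf H(e_2,e_2)\geq\tfrac12\varrho^{-4}-2\varrho^{-3}-C\geq2 .
\end{equation}

\subsection{Localized approximate solutions}

Inequality \eqref{Bracket} says that H\"ormander's necessary condition for a Carleman estimate with weight $e^{-\phi}$ fails at every point of $D$ near $\partial D$. We use his construction of approximate solutions \cite[Chapters VI and VIII]{Hor}, and give the details since uniform bounds are needed. Write $Jv=e^{-\phi}(v,\nabla v)\in\R^{d+1}$.

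\begin{proposition}\label{Prop-Quasi}
For every $N$ there exist $\varrho_1,C>0$ with the following property. If $0<\varrho(x_0)\leq\varrho_1$ and $\tau_0=\tau(x_0)$, there are real functions $v_0,\dots,v_d\in\mathscr C_c^\infty(B(x_0,\tau_0^{-1/4}))$ such that
$$|\partial^\gamma v_p|\leq C\tau_0^{|\gamma|}e^\phi,\qquad|\partial^\gamma Pv_p|\leq C\tau_0^{-N}e^\phi\qquad(|\gamma|\leq3),$$
and $|\det(Jv_0,\dots,Jv_d)|\geq1/2$ in $B(x_0,3\tau_0^{-d-3})$.
\end{proposition}

\begin{proof}
Call a quantity \emph{tame} if it is $O(\tau_0^\varepsilon)$ for every $\varepsilon>0$, uniformly as $\varrho(x_0)\to0$. On $U=B(x_0,\tau_0^{-1/4})$ we have $\tau/\tau_0=1+o(1)$. Each derivative of $\g$, of $A$ and of $(\phi-\phi(x_0))/\tau_0$ is bounded there by $C^{1/\varrho}$ for some $C$, and so is tame.
\medskip

{\it The quadratic part of the phase.} At $x_0$, let $S=\mathsf H-\frac\Lambda2\g$. Since $S(e_1,e_1)+S(e_2,e_2)=0$, there is a tame real symmetric form $S'$ with $S'(e_2,\cdot)=S(e_1,\cdot)$ and $S'(e_1,\cdot)=-S(e_2,\cdot)$. The vector $\zeta=e_1+ie_2$ then satisfies $\g(\zeta,\zeta)=0$ and $(S+iS')(\zeta,\cdot)=0$.

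Let $\Phi_2$ be the quadratic polynomial whose value, $\g$-gradient and $\g$-Hessian at $x_0$ are $0$, $\zeta$ and $S+iS'$. As $A$ is a scalar multiple of $\g^{-1}$, the function $A\nabla\Phi_2\cdot\nabla\Phi_2$ and its gradient vanish at $x_0$.
\medskip

{\it Higher order terms.} For a parameter $h$ we have
$$Pe^{\Phi/h}=h^{-2}\mathcal E(\Phi)e^{\Phi/h},\qquad\mathcal E(\Phi)=A\nabla\Phi\cdot\nabla\Phi+hP\Phi .$$
Give weight $1$ to $x-x_0$ and weight $2$ to $h$. The Taylor expansion of $\mathcal E(\Phi_2)$ has no term of weight less than $2$. Adding to the phase a polynomial $\Psi(x-x_0,h)$, homogeneous of weight $l+1\geq3$, changes $\mathcal E$ by $L\Psi$ plus terms of weight at least $l+1$. Here $L=2e^{\pm M|x_0|}\zeta\cdot\nabla$ has constant coefficients. Integration in a complex linear coordinate gives a right inverse of $L$ on polynomials. It raises the weight by one, is uniformly bounded in each degree, and produces polynomials vanishing at $x=x_0$. We can therefore remove the terms of $\mathcal E$ of weight $2,3,\dots,N'$ one after the other, for any fixed $N'$.

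Let $\ell_0=0$. For $1\leq p\leq d$, choose a bounded $\ell_p\in\mathbb C^d$ with $\ell_p\cdot\zeta=0$, whose real part is the $p$-th basis vector. This is possible because $e_1,e_2$ are uniformly independent. Starting the procedure from $\Phi_2+h\,\ell_p\cdot(x-x_0)$, we get polynomials $\Phi^p$ with tame coefficients, vanishing at $x=x_0$. Since $\ell_p\cdot\zeta=0$, the first correction does not depend on $p$. So $\Phi^p-\Phi^0-h\,\ell_p\cdot(x-x_0)$ only has terms of weight at least $4$.
\medskip

{\it The estimates.} Take $h=1/\tau_0$. By \eqref{Bracket}, $S-\mathsf H\leq-\g$. Taylor's formula then gives, on $U$,
\begin{align*}
\phi(x_0)+\tau_0\operatorname{Re}\Phi^p-\phi&\leq-2c_0\tau_0|x-x_0|^2+O\big(\tau_0^{1+\varepsilon}|x-x_0|^3+\tau_0^\varepsilon|x-x_0|\big)\\
&\leq-c_0\tau_0|x-x_0|^2+1,
\end{align*}
with $c_0>0$ fixed. Let $\chi_0\in\mathscr C_c^\infty(B(0,1))$ equal $1$ on $B(0,1/2)$, and set
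$$v_p=\chi_0\big(\tau_0^{1/4}(x-x_0)\big)\operatorname{Re}e^{\phi(x_0)+\tau_0\Phi^p}.$$
The bound on $\partial^\gamma v_p$ follows, as $\nabla\Phi^p$ is bounded on $U$. For $|\gamma|\leq3$ we have $\partial^\gamma\mathcal E(\Phi^p)=O(\tau_0^{1-N'/4})$ on $U$, and the terms containing a derivative of $\chi_0$ carry a factor $e^{-c_0\sqrt{\tau_0}/4}$. This gives the bound on $\partial^\gamma Pv_p$ for $N'$ large.

At $x_0$, the first entry of $Jv_0$ is $1$, and $Jv_p-Jv_0=(0,\operatorname{Re}\ell_p+o(1))$. The determinant is thus $1+o(1)$ at $x_0$. Its gradient is $O(\tau_0^{d+2})$, which proves the last claim.
\end{proof}

\subsection{Proof of Theorem \ref{Thm-Cex}}

We add up these functions so that the sum has no singular zero, by a quantitative form of Bulinskaya's argument for random fields. We then correct the equation without moving the zero set. A correction with this feature, also with a sum of squares as denominator, appears in the work of Liao, L\"u and Zhang \cite{LLZ} on time dependent potentials.

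\begin{proof}[Proof of Theorem \ref{Thm-Cex}]
Fix $N$, to be chosen below. The letter $K$ denotes exponents which depend only on $d$, while $C$ may depend on $N$.
\medskip

{\it A sum without singular zeros.} In $D_1=\{0<\varrho\leq\varrho_1\}$, take a maximal family of points $x_j$ such that the balls $B(x_j,\tau(x_j)^{-d-3})$ are disjoint. For $\varrho_1$ small, the balls with triple radius cover $D_1$. By comparison of volumes, the balls $B(x_j,\tau(x_j)^{-1/4})$ are locally finite in $D$, and each $x$ lies in at most $C\tau(x)^K$ of them.

Consider the functions given by Proposition \ref{Prop-Quasi} at all the points $x_j$. Add to this family the products of $1$ and of the $d$ coordinate functions with a cut-off in $\mathscr C_c^\infty(D)$ equal to $1$ near $\overline{D\setminus D_1}$. Let $V$ be the sum of all these functions, with independent coefficients uniformly distributed in $[-1,1]$. For every choice of the coefficients,
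\begin{equation}\label{V}
|\partial^\gamma V|\leq C\tau^Ke^\phi,\qquad|\partial^\gamma PV|\leq C\tau^{K-N}e^\phi\quad\text{in }D\qquad(|\gamma|\leq3).
\end{equation}

At each $x\in D$, some $d+1$ functions of the family have vectors $Jv(x)$ whose determinant is bounded away from zero, uniformly in $x$. Conditioning on the other coefficients, we see that $JV(x)$ has a density on $\R^{d+1}$ bounded uniformly in $x$. Therefore $\int_D|JV|^{-d-1/2}\ud x$ has finite expectation. We fix coefficients for which it is finite.

Suppose that $|JV(x)|\leq\varepsilon\leq1$. By \eqref{V}, $|JV|\leq2\varepsilon$ on a ball of radius $\varepsilon\tau(x)^{-K}/C$ contained in $D$. Integrating over this ball gives $\varepsilon^{-1/2}\tau(x)^{-Kd}\leq C$. After increasing $K$, we conclude that
\begin{equation}\label{Nondeg}
|\nabla V|_A^2+V^2\geq C^{-1}\tau^{-K}e^{2\phi}\quad\text{in }D .
\end{equation}

{\it The exact solution.} In $D$, set
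$$Z=-\frac{PV}{2(|\nabla V|_A^2+V^2)},\qquad W=ZV,\qquad u=Ve^W .$$
Then $PV+2A\nabla V\cdot\nabla W=V(2A\nabla V\cdot\nabla Z-2W)$. It follows that
$$Pu=qu,\qquad q=PW+|\nabla W|_A^2+2A\nabla V\cdot\nabla Z-2W .$$
By \eqref{V} and \eqref{Nondeg}, $|\partial^\gamma Z|\leq C\tau^{K-N}e^{-\phi}$ for $|\gamma|\leq2$. Hence $|W|+|\nabla W|+|q|\leq C\tau^{K-N}$, with $K$ still independent of $N$. We choose $N>K$. Then $q$, $u$ and $\nabla u$ tend to $0$ at $\partial D$, and we extend $q$ and $u$ by zero. As the flux $A\nabla u$ is continuous and vanishes on $\partial D$, the equation $Pu=qu$ holds weakly in $\R^d$. By \eqref{Nondeg}, $\Supp u=\overline D$. With $A=A_-$, this proves (i).
\medskip

{\it Proof of (ii).} Take $A=A_+$ and $B=B(0,r)$ with $r>1$. Since $q$ is continuous and vanishes in $B(0,1)$, $\|q\|_{L^\infty(B)}\to0$ as $r\to1$. As $A$ is H\"older continuous, the inverse of $P$ with Dirichlet conditions in $B(0,4)$ is bounded from $L^\infty$ to $\mathscr C^1$ \cite[Section 8.11]{GT}. For $r$ close to $1$, a Neumann series thus gives a solution of $Pw=\mathbf 1_Bqw$ in $B(0,4)$ which is so close to $1$ in $\mathscr C^1$ that $w>2|\nabla w|$. By \eqref{Apm}, $X(w^2A)\geq0$. Moreover
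$$\div\big(w^2A\nabla(u/w)\big)=wPu-uPw=0\quad\text{in }B .$$
The function $u/w$ vanishes in $B(0,1)$ but not in $B$, because $B$ meets $D$.
\end{proof}

\begin{corollary}\label{Cor-Carleman}
Let $\Omega$ and $A$ be as in Theorem \ref{Thm-Cex}(i), and $\Box=\partial_{tt}-\div(A\nabla\cdot)$. Let $T>0$, and let $\psi$ be continuous on $[-T,T]\times\overline\Omega$ with $\psi(\pm T,\cdot)<\psi(0,\cdot)$. Then there are no constants $C_s$, tending to $\infty$ as $s\to\infty$, such that
$$C_s\|e^{s\psi}z\|_{L^2}\leq\|e^{s\psi}\Box z\|_{L^2}$$
for all large $s$ and all $z\in\mathscr C^1_c((-T,T)\times\Omega)$ with $\Box z\in L^2$.
\end{corollary}

\begin{proof}
Choose $\chi\in\mathscr C_c^\infty(-T,T)$ equal to $1$ on an interval so large that
$$\max_{\Supp\chi''\times\overline D}\psi<\max_{\{0\}\times\overline D}\psi .$$
For $z=\chi(t)u(x)$ we have $\Box z=\chi''u-qz$. The estimate would give $\|e^{s\psi}z\|_{L^2}\leq\|e^{s\psi}\chi''u\|_{L^2}$ for large $s$. Taking $s$-th roots and letting $s\to\infty$ contradicts the choice of $\chi$.
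\end{proof}

\end{document}
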